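# Nonlinear entanglement tomography of self-gravitating condensates in anti–de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** At first order in Newton's constant, the entanglement entropies of boundary caps determine the energy density in global AdS$_4$ by Radon inversion. For a cloud of mass $M$ and size $R$, this approximation is governed by $(GM/R)\ln(L/R)$, where $L$ is the AdS radius. We sum all powers of this parameter, with error bounds, for back-reacted matter of any shape on a time-symmetric, conformally hyperbolic slice. The Ryu–Takayanagi entropies are the Hopf–Lax evolution of the Radon data. Reversing that evolution gives a closed-form inversion with error $O(GM/R)$, uniformly in $L/R$. For Gross–Pitaevskii–Poisson condensates of boson mass $m$, the error falls from $(\ln mL)/mL$ to $1/mL$. The formula holds for $\kappa=4G\Sigma_{\max}\ln(L/R)<1$, where $\Sigma_{\max}$ is the largest column density. In this range an iteration reaches every order in $GM/R$, and the entropies determine compactly supported matter uniquely. For spherical stars the condition is sharp: above it, distinct interiors have exactly the same cap entropies. The linear inversion overestimates the central density by $(1-\kappa)^{-4}$, and the equatorial surface becomes unstable when the depth of the central Newtonian potential reaches $1/[2\ln(L/R)]$.

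## I. Introduction

The Ryu–Takayanagi (RT) formula [1] makes bulk reconstruction an inverse problem for minimal surfaces. To first order about the vacuum the surfaces are fixed, and the problem is linear. Lin, Marcolli, Ooguri and Stoica recovered the bulk energy density from relative entropies in this way [2], and related constructions exist in kinematic space [3]. Le gave a closed formula for global AdS$_4$ that needs only cap entropies, and applied it to Gross–Pitaevskii–Poisson (GPP) condensates [4].

Reference [4] also measured the limits of that formula on spherical stars. The error grows as $(GM/R)\ln(L/R)$, and the central density is off by half or more at a compactness near $0.01$. At higher compactness the equatorial disk ceases to be the RT surface. The error for non-spherical matter and the surfaces that replace the disk were left open.

Beyond linear order, several uniqueness theorems are available on compact manifolds (Table I). Alexakis, Balehowsky and Nachman use general deformations of the boundary curves [5]. Busch, Liimatainen, Salo and Tzou treat small conformal perturbations of an analytic metric [6]. Alvarez, Lefeuvre, Lowe and Smith need only a three-parameter family of curves, for metrics assumed to be "area-simple" [7]. In AdS, Jokela *et al.* invert the linearized problem and propose an iteration near the vacuum [8]. Stars whose centers no RT surface reaches were found numerically in AdS$_4$ [9,10]. We know of no explicit nonlinear inversion for cap entropies, of no error bound uniform in $L/R$, and of no formula for the density at which reconstruction fails.

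**Table I.** Reconstruction from minimal areas.

| approach | setting | outcome |
|---|---|---|
| linear inversion [2–4,8] | AdS, first order in the perturbation | explicit formulas; error $(GM/R)\ln(L/R)$ on stars [4] |
| rigidity [5–7] | compact manifolds, nonlinear | uniqueness under geometric assumptions |
| this work | AdS$_4$, caps only, nonlinear | explicit formula with error $GM/R$; all higher orders; uniqueness up to a density threshold |

We ask three questions. What do the cap entropies measure when the logarithm is large? Can the density still be read from them? When is the information lost?

All three have the same answer. The matter exerts a net force on the RT surface, and a two-dimensional surface responds to a localized force with a logarithmic profile. Near the cloud the surface is therefore still a plane, but a displaced one. The force is the derivative of the entropy with respect to the position of the cap, so the displacement can be computed from the data and removed. The same two-dimensional logarithm underlies the Schoen–Yau positive mass argument [11], and a similar reduction to a soft spring is used for pinned contact lines [12]. Hamilton–Jacobi equations for RT areas appear, for example, in Ref. [13].

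Section II states the hypotheses, and Sec. III constructs the minimal surfaces. Section IV derives the entropy law (17) and the inversion (20). Section V treats the threshold and its consequences for stars. The appendices contain the supporting estimates. All results are analytic.

## II. Model

We consider a moment of time symmetry with spatial metric

$$g=u^4g_H,\qquad g_H=\frac{dr^2}{W^2}+r^2d\Omega^2,\qquad W=\sqrt{1+r^2/L^2},\tag{1}$$

where $u\to1$ at infinity. With $\Delta$ the Laplacian of $g_H$ and $\rho_E$ the energy density, the exact Hamiltonian constraint is

$$-8\Delta u+\frac{6}{L^2}(u^5-u)=16\pi G\,n,\qquad n\equiv u^5\rho_E .\tag{2}$$

Every static spherical star has this form. The profile $n(\mathbf x)$ can also be prescribed without any symmetry. Let $M$ and $R$ be its mass and length scales, and define

$$\eta=\frac{GM}{R},\qquad \Lambda=\ln\frac LR,\qquad T=\frac{2G\Lambda}{\pi}.\tag{3}$$

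We use units $M=R=1$, with entropies measured in units of $MR$, so that $G=\eta$. We write $\langle r\rangle=(1+r^2)^{1/2}$.

There are three hypotheses.

(i) The slice is given by Eqs. (1) and (2), and entropies are classical RT areas.

(ii) The profile is smooth and localized: $|\partial^\alpha n|\le C_{\alpha N}\langle r\rangle^{-N}$.

(iii) $L\ge3R$, $\eta$ is sufficiently small, and $\eta\Lambda\le\tau_0$, where $\tau_0$ is fixed but need not be small.

The constants in $O(\cdot)$ and $\lesssim$, and the required smallness of $\eta$, may depend on $\tau_0$, on finitely many $C_{\alpha N}$, on the number of derivatives taken, and on fixed ranges and margins. They never depend on $\eta$, $L$ or the orientation of the cap. Sufficiently steep power-law tails are thus allowed.

For a unit vector $\boldsymbol\omega$, let $p\in\mathbb R^2$ be the part of $\mathbf x$ orthogonal to $\boldsymbol\omega$. Define $z$ by

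$$\boldsymbol\omega\cdot\mathbf x=LV\sinh\frac zL,\qquad V=\sqrt{1+|p|^2/L^2}.$$

Then $g_H=V^2dz^2+g_{\mathbb H^2}$, so $\partial_z$ is a Killing field. The surfaces of constant $z$ are totally geodesic planes with area element $da=d^2p/V$. The plane $z=b$ is the vacuum RT surface of the cap with $\cos\theta_0=\tanh(b/L)$. We write $\delta S(\boldsymbol\omega,b)$ for the exact entropy of that cap minus its vacuum value.

The local length scale, the size of the potential, and a truncated height are

$$\lambda=\frac{\langle r\rangle}{W},\qquad \mu=\frac1{\langle r\rangle W^2},\qquad \sigma(z)=\min(\langle z\rangle,L).\tag{4}$$

Set $u^4=1+\eta w$. Appendix A solves Eq. (2) and proves

$$|\nabla^jw|\lesssim\mu\lambda^{-j},\qquad |\nabla_\parallel^j\partial_z^kw|\lesssim\sigma\langle r\rangle^{-3}\lambda^{-j}\quad(k\ge1),\tag{5}$$

$$(-\Delta+3/L^2)\,w=8\pi n+O(\eta\mu^2\lambda^{-2}),\tag{6}$$

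where $\nabla_\parallel$ acts along the planes.

The entropy that an undeformed plane would give, and the column density, are

$$S_0(\boldsymbol\omega,z)=\frac14\int w(p,z)\,da,\qquad \Sigma(\boldsymbol\omega,z)=\int n(p,z)\,d^2p .\tag{7}$$

By Eq. (5), all $z$ derivatives of $S_0$ are bounded. Now integrate Eq. (6) with the measure $d^2p=V\,da$, using $\Delta=V^{-2}\partial_z^2+V^{-1}\mathrm{div}(V\nabla_\parallel)$. The divergence drops out. For bounded $z$, both $L^{-2}\int w\,d^2p$ and $\int(1-V^{-1})\partial_z^2w\,da$ are $O(1/L)$. Hence $S_0''=-2\pi\Sigma+O(\eta+1/L)$, and

$$TS_0''=-4G\Lambda\,\Sigma+O(\eta).\tag{8}$$

The linear inversion operator of Ref. [4] is, in the Klein coordinates $\mathbf y=\mathbf x/LW$,

$$\mathcal I[S](\mathbf x)=\frac{(1-|\mathbf y|^2)^{5/2}}{16\pi^3L^4}\oint d\boldsymbol\omega\;\partial_c^4\Big[\sqrt{1-c^2}\,S(\boldsymbol\omega,L\,\mathrm{artanh}\,c)\Big]_{c=\boldsymbol\omega\cdot\mathbf y}.\tag{9}$$

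Since $L^{-1}\partial_c=\cosh^2(z/L)\,\partial_z$, on a fixed ball $\mathcal I[S]$ is controlled by $L^{-4}|S|$ and the first four $z$ derivatives of $S$, uniformly in $L$. On plane data, as Appendix D verifies,

$$\mathcal I[S_0]=\frac1{8\pi}\Big(-\Delta+\frac3{L^2}\Big)w=\rho_E+O(\eta).\tag{10}$$

No logarithm appears here. The task is therefore to obtain $S_0$ from the measured $\delta S$.

## III. Minimal surfaces near the cloud

### A. Reduction

In this section heights lie in a fixed bounded range, so we may replace $r$ by $|p|$ and $W$ by $V$ in the weights. The operators $\nabla$ and $\mathrm{div}$ are those of $\mathbb H^2$. A graph $z=h(p)$ has excess area

$$\delta A[h]=\int\big[(1+\eta w)Q-1\big]da,\qquad Q=\sqrt{1+V^2|\nabla h|^2},$$

with $w$ evaluated on the graph. It is minimal when

$$\mathcal M[h]\equiv\mathrm{div}(qV^2\nabla h)-\eta Q\,\partial_zw=0,\qquad q=\frac{1+\eta w}{Q}.\tag{11}$$

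We use Hölder norms on geodesic disks of radius $\lambda/2$, with lengths in units of $\lambda$. Let $\|\psi\|_X$ be the supremum over disks of $\mu^{-1}\|\nabla\psi\|_{C^{1,\alpha}}$. Let $\|F\|_Y$ be the supremum of $V^{-1}\langle p\rangle^{5/2}\|F\|_{C^{0,\alpha}}$. Appendix B shows that $\mathrm{div}(V^2\nabla\psi)=F$ has a unique solution $\psi=\mathcal PF$ in $X$ with $\psi(0)=0$, and that

$$\|\psi\|_X\lesssim\|F\|_Y,\qquad \psi(\infty)=\frac{\Lambda}{2\pi}\int F\,da+O(\|F\|_Y).\tag{12}$$

Radial integration gives $|\psi|\lesssim\|\psi\|_X\min(\ln(2+|p|),\Lambda)$.

The first bound in Eq. (12) contains no $\Lambda$ because the height is fixed at the center. We therefore label surfaces by their central height, $h=z+\eta\psi$ with $\psi(0)=0$. Equation (11) becomes $\psi=\mathcal PF$, with

$$F=Q\,\partial_zw(p,z+\eta\psi)+\mathrm{div}\big[(1-q)V^2\nabla\psi\big]\equiv\partial_zw(p,z)+\eta E(z,\psi).\tag{13}$$

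On any fixed ball of $X$, the remainder $E$ is bounded in $Y$. It has three parts:

- The change of argument of $\partial_zw$ gives $\psi\int_0^1\partial_z^2w(p,z+t\eta\psi)\,dt=O(\langle p\rangle^{-3}\ln(2+|p|))$. Here $|\eta\psi|\lesssim\tau_0$ keeps the argument bounded.
- The factor $Q-1=O(\eta^2V^2\mu^2)$ gives a smaller term.
- Since $1-q=O(\eta\mu)$, the divergence gives $O(V^2\mu^2/\lambda)=O(\langle p\rangle^{-3})$.

The same bounds hold for the derivatives of $E$ in $z$ and $\psi$. Each derivative either replaces a factor $\psi$ by its variation, or raises $k$ in Eq. (5) with a bounded coefficient.

For small $\eta$, the map $\psi\mapsto\mathcal PF$ is thus a contraction, with constant $O(\eta)$, on any sufficiently large fixed ball. It has a unique fixed point $\psi_z$, whose $z$ derivatives are bounded in $X$. This gives exact minimal graphs $h_z=z+\eta\psi_z$.

### B. Displacement and area

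Define the asymptotic height, the force and the entropy of these graphs by

$$B(z)=h_z(\infty),\qquad J(z)=\frac14\int Q\,\partial_zw\,da,\qquad S_*(z)=\frac{\delta A[h_z]}{4G}.$$

The divergence in Eq. (13) carries no flux to infinity, so $\int F\,da=4J$. Equations (12) and (13) then give

$$J=S_0'+O(\eta),\qquad B=z+TJ+O(\eta).\tag{14}$$

For the area, the preceding bounds give

$$\delta A[h_z]=4\eta S_0(z)+\tfrac12\eta^2\!\int V^2|\nabla\psi_z|^2da+O(\eta^2).$$

Integration by parts turns the last integral into $\int[\psi_z(\infty)-\psi_z]F\,da=4J\psi_z(\infty)+O(1)$. Therefore

$$S_*=S_0+\tfrac12TJ^2+O(\eta).\tag{15}$$

There is also an exact identity. The variation $\partial_zh_z$ is the constant $B'$ plus a function that vanishes at infinity. The second part leaves the area stationary, so

$$S_*'=J\,B'.\tag{16}$$

Each remainder in Eqs. (14) and (15) is $\eta$ times a smooth expression in $z$, $\psi_z$ and $w$, estimated by Eqs. (5) and (12). Derivatives of $w$ with respect to a parameter in $n$ also obey Eq. (5) (Appendix A). Derivatives of $\psi_z$ solve linear equations with the same contraction constant. The remainders therefore stay $O(\eta)$ when differentiated in $z$ or in such a parameter, at the cost of finitely many derivatives of $n$. This includes derivatives in $\boldsymbol\omega$, which amount to rotating $n$.

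## IV. Holographic entanglement

### A. Cap entropies as a Hopf–Lax evolution

Appendix C proves that every RT surface of a cap with bounded $b$ is one of the graphs $h_z$ with $B(z)=b$. Define

$$\Phi_b(z)=S_0(z)+\frac{(b-z)^2}{2T}.$$

Equations (14) and (15) give $S_*(z)=\Phi_{B(z)}(z)+O(\eta)$. Hence $\delta S(b)\ge\min\Phi_b-O(\eta)$.

Conversely, $S_0'$ is bounded, so $\Phi_b$ has a minimizer $z$ at bounded distance from $b$. It obeys $b=z+TS_0'(z)$, which implies $B(z)=b+O(\eta)$ and $S_*(z)=\Phi_b(z)+O(\eta)$. Translate $h_z$ by $b-B(z)$. The result is a competitor for the cap $b$, and by Eq. (5) its entropy differs from $S_*(z)$ by $O(\eta)$. Restoring units, we have proved

$$\boxed{\;\delta S(\boldsymbol\omega,b)=\min_z\Big[S_0(\boldsymbol\omega,z)+\frac{\pi(b-z)^2}{4G\ln(L/R)}\Big]+O(GM^2).\;}\tag{17}$$

The remainder is smaller by $GM/R$ than the variation $MR$ of the entropy across the cloud.

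The minimum is the Hopf–Lax solution [14] of $\partial_TS+\frac12(\partial_bS)^2=0$ with initial value $S_0$. Its slope obeys the inviscid Burgers equation, with time $T\propto G\ln(L/R)$. By Eqs. (8) and (14),

$$B'(z)=1-4G\Lambda\,\Sigma(\boldsymbol\omega,z)+O(\eta).\tag{18}$$

The characteristics therefore first cross when

$$\kappa\equiv4G\ln(L/R)\,\max_{\boldsymbol\omega,z}\Sigma(\boldsymbol\omega,z)$$

reaches $1+O(\eta)$. Equation (17) holds on both sides of this value.

### B. Nonlinear inversion

Assume $\kappa\le1-C\eta$, with $C$ large enough that $B'>0$ on the relevant range. Each cap in that range then has a unique RT surface. Thus $\delta S(B(z))=S_*(z)$, and Eq. (16) gives $\delta S'(B(z))=J(z)$. Define, from the boundary data,

$$\widehat S(\boldsymbol\omega,\zeta)=\max_b\Big[\delta S(\boldsymbol\omega,b)-\frac{\pi(b-\zeta)^2}{4G\ln(L/R)}\Big].$$

Since $\delta S\le S_0$ and $S_0'$ is bounded, only bounded $b$ can compete. At $b=B(z)$ the derivative of the bracket is $[\zeta-(B-TJ)]/T$. The function $B-TJ=z+O(\eta)$ is increasing, so the maximum is unique, and

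$$\widehat S\big(B(z)-TJ(z)\big)=S_*(z)-\tfrac12TJ(z)^2.\tag{19}$$

By Eq. (15), the right side is $S_0(z)+O(\eta)$. Hence $\widehat S=S_0+O(\eta)$, with any fixed number of derivatives. Applying Eq. (10) and restoring units,

$$\boxed{\;\rho_E(\mathbf x)=\mathcal I\big[\widehat S\,\big](\mathbf x)+O\!\Big(\frac{GM}{R}\cdot\frac{M}{R^3}\Big).\;}\tag{20}$$

This holds under (i)–(iii) and $\kappa\le1-C\eta$, in every $C^k$ norm on any ball whose radius is a fixed multiple of $R$. The error constant does not grow as $\kappa$ approaches the threshold.

Besides the entropies, the formula needs $G$, $L$ and a rough size of the cloud. Changing $R$ by a fixed factor changes $T$ by $O(\eta)$, which is within the error. As $G\to0$ at fixed $L/R$, $\widehat S\to\delta S$ and the formula of Ref. [4] is recovered.

In the GPP scaling of Ref. [4], $R=(L/m)^{1/2}$ and $\eta=\beta_G/mL$ with $\beta_G$ fixed. Then $\kappa=O((\ln mL)/mL)$, and the error of Eq. (20) is $O(1/mL)$.

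### C. Higher orders and uniqueness

Suppose now that $n$ is known outside a fixed ball, for example because it vanishes there.

For any trial profile $\nu$ obeying (ii), solve Eqs. (2) and (13) and define $\widehat S_\nu$ by Eq. (19). This needs neither positivity of $\nu$ nor a bound on its $\kappa$, because $B-TJ$ is always close to the identity. Put $\mathcal E[\nu]=\mathcal I[\widehat S_\nu]-\nu$. It is $O(\eta)$, and so is its derivative along a segment of profiles (Sec. III B). For every $k$ there is therefore a $k'$ such that

$$\|\mathcal E[\nu]-\mathcal E[\nu']\|_{C^k}\lesssim\eta\,\|\nu-\nu'\|_{C^{k'}}$$

whenever $\nu-\nu'$ is supported in a fixed ball.

Take a smooth cutoff $\chi$ equal to one where $n$ is unknown. With $\widehat S$ computed from the data, define

$$n_0=(1-\chi)n+\chi\,\mathcal I[\widehat S],\qquad n_{j+1}=n_0-\chi\,\mathcal E[n_j].$$

The true profile obeys $n=n_0-\chi\mathcal E[n]$. Subtracting and using induction gives

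$$\|n_j-n\|_{C^k}=O(\eta^{\,j+1})\qquad\text{for all fixed } j,k.\tag{21}$$

Equation (2) then gives $u$ and $\rho_E$ to the same accuracy, uniformly in $L/R$. Each step uses more derivatives, and we do not claim convergence as $j\to\infty$.

Uniqueness is nevertheless exact. Fix $\delta>0$. *If two profiles with $\kappa\le1-\delta$ agree outside a fixed ball and have the same cap entropies, they are equal.* The proof uses the linearization and interpolation scheme of Stefanov and Uhlmann [15], as Ref. [6] does in the compact case.

Write the profiles as $n$ and $n+\dot n$. By Eq. (20), $\dot n=O(\eta)$ in every $C^k$. The whole segment $n+s\dot n$ has $\kappa\le1-\delta$, so $\delta S$ is smooth in $s$ and $b$ along it. Because the surfaces are extremal, its $s$ derivative at $s=0$, $b=B(z)$ is

$$\mathcal R\dot w(\boldsymbol\omega,z)=\frac14\int\dot w(p,h_z)\,Q\,da .$$

The entropies at $s=0$ and $s=1$ agree. Taylor's theorem therefore bounds $L^{-4}\mathcal R\dot w$ and the first four $z$ derivatives of $\mathcal R\dot w$ by $C\|\dot n\|_{C^k}^2$, for some $k$. Appendix E shows that these quantities control $\|\dot n\|_{L^2}$. By Sobolev embedding and interpolation,

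$$\|\dot n\|_{L^2}\lesssim\|\dot n\|_{H^{k+2}}^2\le\|\dot n\|_{L^2}\|\dot n\|_{H^{2k+4}}\lesssim\eta\,\|\dot n\|_{L^2}.$$

For small $\eta$ this forces $\dot n=0$.

## V. Shadows as shocks

### A. Loss of uniqueness

Suppose that $4G\Lambda\,\Sigma(\boldsymbol\omega,0)\ge1+\delta$ for every $\boldsymbol\omega$. By Eq. (8), there are constants $r_1,c>0$ such that $\Phi_b''\le-c$ on $|z|\le3r_1$, for all $b$. For $|z|\le2r_1$, comparison with the points $z\pm r_1$ gives

$$\Phi_b(z)\ge\min\Phi_b+\tfrac12cr_1^2 .$$

The central height of an RT surface minimizes $\Phi_b$ to within $O(\eta)$, so it satisfies $|z|>2r_1$. Since $h_z=z+O(\eta)$ at bounded $p$, the surface misses the ball $r\le r_1$. Caps with large $|b|$ miss it too, by Eq. (C2).

Now replace $u$ by $u+\varepsilon\eta f$, where $f$ is any smooth function supported in that ball, and define the new matter by Eq. (2). The profile changes by $O(\varepsilon)$, and it stays positive if it was positive on the ball. For small $\varepsilon$, independent of $\eta$ and $L$, the same argument applies to the new geometry.

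The RT surfaces of both geometries thus lie where the two metrics coincide. Each is a competitor for the other, so *all cap entropies of the two geometries are exactly equal.* No inversion of cap entropies can distinguish them.

For a spherical star with $n\ge0$,

$$\Sigma(z)=2\pi\,\mathrm{sech}^2(z/L)\int_{L\sinh(|z|/L)}^\infty n\,r\,dr$$

is nonincreasing in $|z|$. The condition above is then $\kappa\ge1+\delta$, so the constant $1$ in Sec. IV cannot be improved. The rest of this section concerns such stars.

### B. Jacobi threshold

The equatorial disk is $h_0=0$. The function $\partial_zh_z|_{z=0}$ is a radial solution of the linearized equation, equal to $1$ at the center and to $B'(0)=1-\kappa+O(\eta)$ at infinity.

If $B'(0)<0$, this Jacobi field has a nodal circle. Every larger disk then has a negative Dirichlet eigenvalue. If $\kappa\le1-C\eta$, the disk is the RT surface and is stable. The transition therefore lies at $\kappa=1+O(\eta)$. In terms of the central Newtonian potential $|\Phi_N(0)|=4\pi G\int n\,r\,dr=2G\Sigma(0)$, it is

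$$2\,|\Phi_N(0)|\,\ln\frac LR=1+O\!\Big(\frac{GM}{R}\Big).\tag{22}$$

Shadows can thus form at arbitrarily small compactness.

For boson stars without self-interaction, the standard Schrödinger–Newton scaling is $|\Phi_N(0)|\propto(GMm)^2$ and $L/R\propto(mL)(GMm)$. Granting that limit, Eq. (22) puts the threshold at $GMm\propto(\ln mL)^{-1/2}$. This tends to zero, whereas collapse occurs at the Kaup value $GMm\simeq0.633$. The Jacobi instability must therefore precede collapse at large $mL$. Reference [4] observed this order for $mL\ge16$, while Ref. [9] found the opposite order for the fields it studied.

### C. The asymmetric branch

Let $\kappa\ge1+\delta$. By Eq. (18), $B(z)=z-4G\Lambda\int_0^z\Sigma\,dz'+O(\eta)$. The leading term is convex for $z>0$ and starts with negative slope. It has one positive root, which is simple:

$$z_s=4G\ln(L/R)\int_0^{z_s}\Sigma(z)\,dz .\tag{23}$$

The hemisphere therefore has mirror-image RT surfaces at central heights $\pm z_s+O(\eta)$.

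For any other RT surface, $\Phi_b(z)\le\Phi_b(-z)+O(\eta)$ gives $zB(z)\ge-O(\eta)$. Together with $|z|>2r_1$, this implies $|z|\ge z_s-O(\eta)$. So $z_s$ is the radius of the shadow. Once the shadow contains the whole star, of total mass $M$, its radius is $2GM\ln(L/R)$.

The two hemisphere surfaces have $J=\mp z_s/T+O(\eta)$. Translating them gives

$$\delta S(b)\le\delta S(0)-\big[z_s/T+O(\eta)\big]\,|b|+O(b^2),$$

so the exact entropy has a kink at the equator.

Near the threshold, assume $n(0)>0$ and use $\Sigma''(0)=-2\pi n(0)+O(L^{-2})$. Up to $O(\eta)$,

$$\Phi_0(z)=S_0(0)-\frac{\kappa-1}{2T}z^2+\frac{\pi^2}{6}n(0)z^4+O(z^6).$$

Equation (17) then gives

$$\delta S(0)=S_0(0)-\frac{3\,(\kappa-1)_+^2}{32\,G^2\Lambda^2\rho_E(0)}\big[1+O(\kappa-1)\big]+O(GM^2).\tag{24}$$

Reference [4] anticipated both the kink and a jump in the second derivative along a sequence of stars. Equation (24) gives that jump for the leading term in $GM/R$.

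### D. Error of the linear image

Let $\kappa\le1-\delta$. Differentiating $\delta S'(B(z))=J(z)$ and using Eq. (14) gives

$$\delta S''(B(z))=\frac{S_0''(z)}{1+TS_0''(z)}+O(\eta).$$

Since $S_0$ is even, two more derivatives give $\delta S''''(0)=S_0''''(0)(1-\kappa)^{-4}+O(\eta)$.

At the origin, $\mathcal I[S]$ is $S''''/4\pi^2$ plus lower derivatives with coefficients $O(L^{-2})$. Those terms contribute $O(T/L^2)=O(\eta)$ to $\mathcal I[\delta S-S_0]$. The linear formula applied to exact entropies therefore returns

$$\mathcal I[\delta S](0)=\frac{\rho_E(0)}{(1-\kappa)^4}+O(\eta).\tag{25}$$

Its relative error is $4\kappa$ for small $\kappa$, and it grows without bound toward the threshold. The error of Eq. (20) stays $O(\eta)$ throughout.

Equation (25) can be compared roughly with the published numbers of Ref. [4]. A Gaussian cloud whose $99\%$ radius is $R=0.21L$ has $\kappa\simeq8.4\,GM/R$. The predicted excess is $9$–$15\%$ for $GM/R=0.0026$–$0.0042$, and $42$–$71\%$ for $0.010$–$0.015$. The reported excesses are $8$–$17\%$ and $48$–$69\%$. The comparison is only indicative, because the logarithm is not large and the reported ranges include stars of other radii.

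## VI. Discussion

The logarithmic error of linear entanglement tomography comes from a displacement of the RT surfaces, and the entropies themselves record that displacement. One maximization per orientation removes it to all orders in $(GM/R)\ln(L/R)$, for clouds of any shape. The same flow fixes the limit of the method. When its characteristics cross, the RT surfaces jump over part of the cloud.

Several questions remain. Hypothesis (i) covers non-spherical, back-reacted densities but excludes currents and independent gravitational-wave data. A rotating vortex lattice needs covariant extremal surfaces, and our proofs do not cover it. Hypothesis (ii) excludes the Coulomb tail of a charged cloud. For a non-spherical cloud, shocks may form in some directions only, and we have not decided uniqueness in that intermediate range. Finally, we have not evaluated the error constants, so the accuracy of Eq. (20) at a given moderate $mL$ remains to be measured.

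## Appendix A: The conformal factor

The weights (4) change by bounded factors on geodesic balls of radius $\lambda/2$. They obey $1\le\lambda\le L$, $\sigma\lesssim\lambda$ and $\mu\lambda^{-2}=\langle r\rangle^{-3}$.

With $u=1+\eta U/2$, Eq. (2) becomes

$$U=U_1+U_2,\qquad U_1=4\pi\,\Gamma*n,\qquad U_2=-\eta L^{-2}\,\Gamma*[U^2P(\eta U)].\tag{A1}$$

Here $P$ is a fixed polynomial and $\Gamma=e^{-2d/L}/[4\pi L\sinh(d/L)]$ is the Green function of $-\Delta+3/L^2$ at geodesic distance $d$.

*Linear part.* Regard $\Gamma$ as a function of

$$\xi=2L^2[\cosh(d/L)-1]=2(L^2WW'-\mathbf x\cdot\mathbf x'-L^2).$$

Then $|\xi^j\partial_\xi^j\Gamma|\lesssim\xi^{-1/2}(1+\xi/L^2)^{-5/2}$.

Fix $\mathbf x$ and split $n$ with a cutoff between the distances $\lambda/4$ and $\lambda/2$ from it. By (ii), the near part contributes $O(\langle r\rangle^{-N})$ with all derivatives.

For the far part, $|\nabla^j\xi|\lesssim\xi\lambda^{-j}$. The triangle inequality gives $1+\xi(\mathbf x,0)\lesssim[1+\xi(\mathbf x,\mathbf x')][1+\xi(\mathbf x',0)]$. Hence $\xi\gtrsim\langle r\rangle^2/(W\langle r'\rangle^2)$ and $\Gamma\lesssim\mu\langle r'\rangle^6$. With $x_3=\boldsymbol\omega\cdot\mathbf x$,

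$$\partial_z\xi=2(x_3W'-Wx_3'),\qquad \partial_z^2\xi=2(WW'-x_3x_3'/L^2),$$

and $\partial_z^{k+2}\xi=L^{-2}\partial_z^k\xi$ for $k\ge1$. Since $|x_3|\le\sigma W$, it follows that $|\partial_z^k\xi|/\xi\lesssim\sigma\lambda^{-2}\langle r'\rangle^3$. Each $\partial_z^k\xi$ depends on $p$ only through a factor $V$, so each $\nabla_\parallel$ gains $1/L$.

Every term of $\nabla_\parallel^j\partial_z^k\Gamma$ with $k\ge1$ contains at least one such ratio. The powers of $\langle r'\rangle$ are absorbed by (ii). Thus $U_1$ obeys Eq. (5).

*Nonlinear part.* The spherical mean of $\Gamma$ is $\Gamma(r_>)W(r_<)$. For $f=\mu^2/\lambda=\langle r\rangle^{-3}W^{-3}$ this gives

$$\Gamma*f=\Gamma(r)\int_{r'<r}f\,d^3x'+W\int_{r'>r}f\,\Gamma\,\frac{d^3x'}{W'}\lesssim\Lambda\mu .\tag{A2}$$

Use the norm $\sup|U|/\mu+\sum_{1\le i\le k}\sup\lambda|\partial_z^iU|/\mu$, in which $U_1$ is bounded. The Killing field $\partial_z$ commutes with $\Gamma*$. Since $\mu^2\le Lf$ and $\Lambda\le L$, Eq. (A2) makes Eq. (A1) a contraction with constant $O(\eta)$. It also gives

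$$|U_2|\lesssim\eta\mu,\qquad |\partial_z^iU_2|\lesssim\eta\Lambda L^{-2}\mu\lesssim\langle r\rangle^{-3}\quad(i\ge1).$$

Interior Schauder estimates [16] on balls of radius $\lambda/2$ supply the factors $\lambda^{-j}$. Since $w=2U+\frac32\eta U^2+\dots$ is a polynomial in $U$, Eqs. (5) and (6) follow.

Differentiating Eq. (A1) with respect to a parameter in $n$ gives linear equations with the same bounds. The maximum principle shows that the solution is the only one with $u$ near $1$. For $n\ge0$ it is the only positive solution tending to $1$.

## Appendix B: The linear equation on the plane

For $1\le\sigma\le L$, define a radial function by

$$v_\sigma(\infty)=0,\qquad -v_\sigma'=\frac{2\,[1-(1+|p|^2/\sigma^2)^{-1/4}]}{|p|V^3}.$$

On radial functions $\mathrm{div}(V^2\nabla v)=(V/|p|)(|p|V^3v')'$. With $D=(\sigma^2+|p|^2)^{1/2}$, it follows that

$$-\mathrm{div}(V^2\nabla v_\sigma)=f_\sigma\equiv V\sigma^{1/2}D^{-5/2},\tag{B1}$$

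$$0<v_\sigma\lesssim\Lambda V^{-3},\qquad v_\sigma(0)-v_\sigma(p)\lesssim\ln(D/\sigma).$$

For $|p|\gtrsim L$ the first bound holds without the factor $\Lambda$.

The identity $\mathrm{div}[V^2\nabla(\phi/V)]=V(\Delta_{\mathbb H^2}-2/L^2)\phi$ shows that $-\mathrm{div}(V^2\nabla)$ has the positive Green function

$$\mathcal G(p,p')=\frac{\mathsf Q_1(\cosh(d/L))}{2\pi VV'},\qquad \mathsf Q_1(t)=\frac t2\ln\frac{t+1}{t-1}-1 .$$

Set $\psi(p)=\int[\mathcal G(0,p')-\mathcal G(p,p')]F(p')\,da'$, and let $\|F\|_Y=1$, so that $|F|\lesssim f_1$.

For $|p|\lesssim L$ we have $|\nabla\mathcal G|\lesssim|p-p'|^{-1}+L^{-1}$. Integrating against $\langle p'\rangle^{-5/2}d^2p'$ gives $|\nabla\psi|\lesssim1/\langle p\rangle$. For $|p|\gtrsim L$, positivity of $\mathcal G$ gives $|\psi-\psi(\infty)|\lesssim v_1\lesssim V^{-3}$. In both regions $\psi$ oscillates by $O(\lambda\mu)$ on each disk, and Schauder estimates give $\|\psi\|_X\lesssim1$.

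Finally,

$$2\pi\mathcal G(0,p)=\mathrm{arsinh}\frac L{|p|}-\frac1V=\Lambda+O\big(1+\big|\ln|p|\big|\big),$$

which gives the formula for $\psi(\infty)$ in Eq. (12). Every function in $X$ tends to a constant at infinity, so uniqueness follows from the maximum principle.

## Appendix C: RT surfaces are the graphs $h_z$

An RT surface $\gamma$ bounds a region whose trace at infinity is the cap, and it minimizes area under compactly supported changes. We use three standard facts about such boundaries in three dimensions [17]:

- They are smooth and form a compact class.
- Convergence to a smooth limit is smooth and single-sheeted.
- In Euclidean $\mathbb R^3$ they are planes.

*Confinement.* For $s\in\mathbb R$ put $\sigma=\sigma(s)$ and

$$H_s(p)=s+K\eta\,[v_\sigma(p)-v_\sigma(0)],$$

where $K\ge1$ and $K^2\eta$ is small. Since $|H_s-s|\lesssim K\eta\ln(D/\sigma)$, on this graph $\langle r\rangle\gtrsim D$ and $\sigma(H_s)\lesssim(\sigma D)^{1/2}$. Equation (5) then gives $|\partial_zw|\le Cf_\sigma$, with $C$ independent of $K$ and $s$. Also $V^2|\nabla H_s|\lesssim K\eta/D$ and $|\nabla q|\lesssim\eta/D^2$. Therefore

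$$\mathcal M[H_s]\le-\eta f_\sigma\,[Kq-CQ-O(K\eta)]<0\tag{C1}$$

for a large fixed $K$.

For large $s$ the graph $H_s$ lies above $\gamma$. Decrease $s$. As long as $H_s(\infty)>b$, a first contact would be interior, which Eq. (C1) and the maximum principle forbid. Stop when $H_s(\infty)=b$, and repeat from below. For every cap this gives

$$|z-b|\lesssim\eta\Lambda V^{-3}\quad\text{on }\gamma .\tag{C2}$$

The same barriers confine the minimizers spanning large circles of the plane $z=b$. A limit of those minimizers is an RT surface, as in Anderson's construction [18].

Two surfaces obeying Eq. (C2) can be joined along a large cylinder of constant $|p|$ at vanishing cost in area. Any such surface therefore bounds $\delta S$ from above. The same decay shows that cylindrical and spherical cutoffs give the same $\delta S$.

*Graph property.* Let $b$ be bounded. Take any sequence with $\eta\to0$, choose a point on each $\gamma$, and rescale by $\lambda$ about it. By Eq. (C2), the rescaled distance to the plane $z=b$ is $O(\eta\Lambda/\langle p\rangle)$.

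If this tends to zero, the surfaces converge locally to that plane. Otherwise, along a subsequence, $p$ is bounded and $L\to\infty$. The limit is then an area-minimizing boundary in $\mathbb R^3$ contained in a horizontal slab, hence a horizontal plane. In both cases convergence is smooth and single-sheeted. So for small $\eta$, $\gamma$ is a graph $h$, with $V\nabla h=o(1)$ in the scaled norms, uniformly in $p$ and $L$.

*Size of the graph.* Interior gradient and Schauder estimates for Eq. (11), together with Eq. (C2), give $\|h\|_X\lesssim\eta\Lambda\lesssim1$. Thus $V|\nabla h|\le\min(o(1),C/\langle p\rangle)$, and $\langle p\rangle^{1/2}(1-q)=o(1)$ in the scaled $C^{1,\alpha}$ norm. Apply Eq. (12) to

$$\mathrm{div}(V^2\nabla h)=\eta Q\,\partial_zw+\mathrm{div}[(1-q)V^2\nabla h].$$

This gives $\|h\|_X\le C\eta+o(1)\|h\|_X$, so $\|h\|_X\lesssim\eta$. Uniqueness of the fixed point in Sec. III A now gives $h=h_z$ with $z=h(0)$.

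## Appendix D: The inversion of plane data

Let $e=1-|\mathbf y|^2$ and $\tilde w=e^{-3/2}w$, which is bounded on the Klein ball and is extended by zero. On the plane $\boldsymbol\omega\cdot\mathbf y=c$ one has $da=L^2\sqrt{1-c^2}\,e^{-3/2}d^2y$. With $\mathsf R$ the Euclidean Radon transform,

$$\partial_c^2\big[\sqrt{1-c^2}\,S_0\big]=\frac{L^2}4\partial_c^2\big[(1-c^2)\mathsf R\tilde w\big]=\frac{L^2}4\,\mathsf R\,\partial_i\partial_j\big[(\delta_{ij}-y_iy_j)\tilde w\big].$$

In these coordinates $L^2\Delta=e\,[(\delta_{ij}-y_iy_j)\partial_i\partial_j-2y_i\partial_i]$. Direct differentiation inside the ball gives

$$\partial_i\partial_j[(\delta_{ij}-y_iy_j)\tilde w]=e^{-5/2}(L^2\Delta-3)w .$$

Radon's formula $f(\mathbf y)=-(8\pi^2)^{-1}\oint\partial_c^2\mathsf Rf(\boldsymbol\omega,\boldsymbol\omega\cdot\mathbf y)\,d\boldsymbol\omega$ holds for compactly supported distributions [19]. It yields Eq. (10).

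## Appendix E: Stability of the linearized data

The graphs $h_z$ foliate any fixed ball, because $\partial_zh_z=1+O(\eta)$ there. Let $Z(\boldsymbol\omega,\mathbf x)$ label the leaf through $\mathbf x$. Let $\mathcal I_Z$ be the operator (9) evaluated at $c=\tanh(Z/L)$, and let $\mathcal R_0$ be $\mathcal R$ with planes in place of graphs. Norms without a subscript are $L^2$ norms on a fixed ball containing the support of $\dot n$.

Elliptic regularity gives $\|\dot w\|_{H^2}\lesssim\|\dot n\|$ on fixed balls. Appendix D and the linearization of Eq. (A1) give $\|\mathcal I\mathcal R_0\dot w-\dot n\|\lesssim\eta\|\dot n\|$. We claim that

$$\|(\mathcal I_Z\mathcal R-\mathcal I\mathcal R_0)\dot w\|\lesssim\eta\|\dot n\|.\tag{E1}$$

This implies $\|\dot n\|\lesssim\|\mathcal I_Z\mathcal R\dot w\|$, which is the estimate used in Sec. IV C. To prove it, split $\dot w=2u^3\dot U$ with a cutoff $\chi$ equal to one near the support of $\dot n$.

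*Outer part.* The function $(1-\chi)\dot U$ solves the linearized constraint with a smooth source supported where $\nabla\chi\ne0$. By interior regularity, every $C^k$ norm of that source is $O(\|\dot n\|)$. Hence $(1-\chi)\dot w$ obeys Eq. (5) with constants $O(\|\dot n\|)$. Since $|h_z-z|\lesssim\eta\ln(2+|p|)$ and $Z=z+O(\eta)$, both with derivatives, its contribution to Eq. (E1) is $O(\eta\|\dot n\|)$.

*Inner part.* We follow Beylkin's treatment of generalized Radon transforms [20]. Put $\mathbf Y=L\mathbf y$ and $\Theta=L\tanh(Z/L)=\boldsymbol\omega\cdot\mathbf Y+O(\eta)$. The operator $\mathcal I_Z\mathcal R$ has kernel

$$\sum_{j\le4}\oint d\boldsymbol\omega\;a_j(\boldsymbol\omega,\mathbf Y,\mathbf Y')\,\delta^{(j)}\big(\Theta(\boldsymbol\omega,\mathbf Y)-\Theta(\boldsymbol\omega,\mathbf Y')\big).$$

Its phase and amplitudes differ from those of $\mathcal I\mathcal R_0$ by $O(\eta)$ in every $C^k$.

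Write the argument of $\delta^{(j)}$ as $\mathbf N\cdot(\mathbf Y-\mathbf Y')$. Here $\mathbf N=\boldsymbol\omega+O(\eta)$ is the mean of $\nabla\Theta$ on the segment from $\mathbf Y'$ to $\mathbf Y$. Change the integration variable to $\mathbf N/|\mathbf N|$. The two kernels now have the same linear phase, and their amplitudes still differ by $O(\eta)$.

The Fourier representation of $\delta^{(j)}$ exhibits the difference as a sum of pseudodifferential operators of orders $j-2\le2$. Their amplitudes are $O(\eta)$ and integrable at zero frequency. The difference therefore maps $H^2$ to $L^2$ with norm $O(\eta)$, which proves Eq. (E1).
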